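\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title{Commutator fibers in $\SL_n$ by degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Larsen and Lu that, over any field, the
commutator morphism of $\SL_n$ is flat away from the fibers over the center.
It uses linear algebra and semicontinuity of fiber dimension in place of
character theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $n$ a positive integer. The word $xyx^{-1}y^{-1}$ defines
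morphisms
$$\xi_{\SL_n}\colon \SL_n^2\to\SL_n,\qquad \xi_{\GL_n}\colon \GL_n^2\to\SL_n.$$
For $n\ge 2$ they are not flat, because there are too many commuting pairs.
Michael Larsen and Zhipeng Lu \cite{LL} proved that they are flat over the
complement of the center of $\SL_n$. Their argument counts points over finite
fields by the Frobenius formula. It needs Green's description of the characters
of $\GL_n(\F_q)$, together with character bounds of Gluck and of Bezrukavnikov,
Liebeck, Shalev, and Tiep. Lu \cite{Lu} has since studied the regular semisimple
and central fibers by the same method, and Bandman, Kunyavskii, and Skorobogatov
\cite{BKS} have treated $n=2$ by a different one. The analogous theorem for the
bracket $xy-yx$ of complex matrices is due to Browning, Sawin, and Wang
\cite{BSW}, again by counting points, and Luo, Song, and Zeng \cite{LSZ} have
extended it to simple Lie algebras in characteristic zero. In this paper we prove
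the theorem of \cite{LL} (Theorem~\ref{main} below) directly, in all
characteristics at once.

As in \cite{LL}, what is needed is an upper bound for the dimensions of the
fibers. We enlarge the fiber over $g$ to the cone
$$V_g:=\{(x,y)\in M_n^2\mid xy=gyx\},$$
allowing $x$ and $y$ to be singular, and show in three steps that
$\dim V_g\le n^2+1$ for non-scalar $g\in\SL_n(K)$. First, $g$ is conjugate to a
product of a lower and an upper triangular matrix whose diagonal entries can be
chosen freely, subject only to the determinant condition. Thus even a
transvection can be given a generic diagonal. Second, rescaling coordinates
degenerates $V_g$ into a cone which depends only on this diagonal. Third, when
the diagonal is generic, the dimension of the latter cone is bounded by comparing
the eigenvalues of $xy$ and $yx$.

The first step is a theorem of A.~R.~Sourour \cite{Sourour}, later generalized to
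Chevalley groups by Ellers and Gordeev. The other two adapt Allen Knutson's work
\cite{Knutson} on pairs of complex matrices for which $xy-yx$ is diagonal. The
rescaling, the stratification by orbits of triangular groups, and the comparison
of the diagonals of $xy$ and $yx$ all come from that paper. What we add is the
observation that Sourour's factorization is compatible with Knutson's
degeneration, and that together they bound each individual fiber of the group
commutator. We prove everything we need from these two sources.

In \S\S2--4, $K$ is algebraically closed, of any characteristic, and varieties are
identified with their sets of $K$-points. We write $M_n$ for the space of
$n\times n$ matrices, $\fb^+$ and $\fb^-$ for the subspaces of upper and lower
triangular matrices, and $B^\pm$ for the group of invertible elements of
$\fb^\pm$. We call $t=(t_1,\ldots,t_n)\in (K^\times)^n$ \emph{generic} if
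$\prod_{i\in J}t_i\neq 1$ for every non-empty proper subset $J$ of
$\{1,\ldots,n\}$. (This condition is familiar from the Deligne--Simpson problem.)

\section{Triangular factorization}

This section contains the only use of the hypothesis that $g$ is not central.

\begin{lem}[Sourour]
\label{factor}
Let $g\in\GL_n(K)$ be non-scalar, and let $t_1\cdots t_n=\det g$. Then $g$ is
conjugate in $\GL_n(K)$ to a product $\ell u$, where $\ell\in B^-$ is unipotent
and $u\in B^+$ has diagonal $(t_1,\ldots,t_n)$.
\end{lem}

\begin{proof}
We use induction on $n\ge 2$. Choose a non-zero vector $v$ which is not an
eigenvector of $g$. In a basis beginning with $v$ and $gv-t_1v$, we have
\begin{equation}
\label{block}
g=\begin{pmatrix}t_1&r\\ e&D\end{pmatrix}
=\begin{pmatrix}1&0\\ t_1^{-1}e&I\end{pmatrix}
\begin{pmatrix}t_1&r\\ 0&S\end{pmatrix},
\qquad S:=D-t_1^{-1}er,
\end{equation}
where $e$ is a non-zero column vector and $\det S=t_2\cdots t_n$. This settles
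the case $n=2$.

For $n\ge 3$, we can arrange that $S$ is non-scalar. Indeed, suppose
$S=\lambda I$, and choose a row vector $w\neq 0$ with $we=0$. Then
$wD=\lambda w$, so
$$\begin{pmatrix}1&-w\\ 0&I\end{pmatrix}g\begin{pmatrix}1&w\\ 0&I\end{pmatrix}
=\begin{pmatrix}t_1&r+(t_1-\lambda)w\\ e&D+ew\end{pmatrix}.$$
This conjugation replaces $S$ by $\lambda(I+t_1^{-1}ew)$, which is non-scalar
because $\lambda\neq 0$ and $ew$ has rank $1<n-1$.

By induction, $hSh^{-1}=\ell'u'$ for some $h$, with $\ell'$ unipotent lower
triangular and $u'$ upper triangular with diagonal $(t_2,\ldots,t_n)$.
Conjugating (\ref{block}) by $\diag(1,h)$ gives
$$\begin{pmatrix}1&0\\ t_1^{-1}he&\ell'\end{pmatrix}
\begin{pmatrix}t_1&rh^{-1}\\ 0&u'\end{pmatrix},$$
which has the required form.
\end{proof}

\section{Pairs with triangular products}

For $t\in(K^\times)^n$, we define
$$W_t:=\{(x,y)\in M_n^2\mid xy\in\fb^+,\ yx\in\fb^-,\
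(xy)_{ii}=t_i(yx)_{ii}\text{ for all }i\}.$$
We bound its dimension by projecting to the first coordinate. For $x\in M_n$, let
$N_x$ be the vector space of all $y$ such that $xy$ is strictly upper triangular
and $yx$ is strictly lower triangular. The following lemma is standard: it says
that $N_x$ is the conormal space to an orbit.

\begin{lem}
\label{orbits}
The action $(b,c)\cdot x=bxc^{-1}$ of $B^+\times B^-$ on $M_n$ has finitely many
orbits, and the orbit of $x$ has dimension $n^2-\dim N_x$.
\end{lem}

\begin{proof}
The action allows us to rescale rows, to add a multiple of a row to any row above
it, and to add a multiple of a column to any column to its left. If $x\neq 0$, we
scale the last non-zero entry of its last non-zero row to $1$ and use it to clear
the rest of its row and column. Repeating this with the remaining rows and
columns, we reach one of the finitely many matrices with entries in $\{0,1\}$.

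Consider the linear map
$$\phi\colon \fb^+\oplus\fb^-\to M_n,\qquad \phi(b,c)=bx-xc.$$
The group $B^+\times B^-$ is open in $\fb^+\oplus\fb^-$, and the stabilizer of
$x$ is a non-empty open subset of $\ker\phi$. The dimension of the orbit is
therefore the rank of $\phi$. Since
$$\tr(\phi(b,c)\,y)=\tr(b\,xy)-\tr(c\,yx),$$
the annihilator of the image of $\phi$ under the non-degenerate trace pairing is
$N_x$. Thus $\phi$ has rank $n^2-\dim N_x$.
\end{proof}

\begin{prop}
\label{limit}
If $t$ is generic, then $\dim W_t\le n^2+1$.
\end{prop}

\begin{proof}
Let $(x,y)\in W_t$, and set $d_i=(yx)_{ii}$ and $J=\{i\mid d_i\neq 0\}$. The
triangular matrices $yx$ and $xy$ have eigenvalues $d_i$ and $t_id_i$
respectively, and they have the same characteristic polynomial. Multiplying
together the non-zero eigenvalues of each, we obtain
$$\prod_{i\in J}t_i=1.$$
As $t$ is generic, $J$ is either empty or all of $\{1,\ldots,n\}$. In particular,
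if $d_1=0$, then every $d_i$ vanishes, and $y\in N_x$.

For fixed $x$, the set $\{y\mid (x,y)\in W_t\}$ is a vector space, and we have
just shown that the kernel of the linear form $y\mapsto (yx)_{11}$ on this space
lies in $N_x$. Its dimension is therefore at most $\dim N_x+1$. By
Lemma~\ref{orbits}, the part of $W_t$ lying over an orbit $O$ has dimension at
most
$$\dim O+(n^2-\dim O+1)=n^2+1,$$
and $W_t$ is a finite union of such parts.
\end{proof}

\section{The degeneration}

We now compare $V_g$ with $W_t$.

\begin{prop}
\label{degen}
If $g=\ell u$, where $\ell\in B^-$ is unipotent and $u\in B^+$ has diagonal $t$,
then $\dim V_g\le\dim W_t$.
\end{prop}

\begin{proof}
Set $a=\ell^{-1}$, so that $V_g$ is defined by $axy=uyx$. For $s\in K$, let
$X_s\subset M_n^2$ be defined by the equations
\begin{equation}
\label{family}
\sum_{k\le i}a_{ik}\,s^{|i-j|+j-k}\,(xy)_{kj}
=\sum_{k\ge i}u_{ik}\,s^{|i-j|+k-j}\,(yx)_{kj}
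\qquad (1\le i,j\le n).
\end{equation}
Every exponent of $s$ here is non-negative, so the $X_s$ are the fibers of a
closed subvariety of $M_n^2\times\A^1$ over $\A^1$.

For $s\neq 0$, let $\delta=\diag(s,s^2,\ldots,s^n)$. After division by
$s^{|i-j|}$, equation (\ref{family}) is the $(i,j)$ entry of
$$a\,\delta^{-1}xy\,\delta=u\,\delta\,yx\,\delta^{-1}.$$
Hence $(x,y)\mapsto(\delta^{-1}x\delta^{-1},\,\delta y\delta)$ is an isomorphism
from $X_s$ to $V_g$.

On the left side of (\ref{family}), the exponent of $s$ is zero exactly when
$k=i\ge j$; on the right side, exactly when $k=i\le j$. At $s=0$, the equations
therefore become
$$(xy)_{ij}=0\ \ (i>j),\qquad t_i(yx)_{ij}=0\ \ (i<j),\qquad
(xy)_{ii}=t_i(yx)_{ii}.$$
That is, $X_0=W_t$.

Each $X_s$ is a cone, so all its irreducible components contain the origin, and
$\dim X_s$ is its local dimension there. For any morphism $f$ of varieties, the
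function $z\mapsto\dim_z f^{-1}(f(z))$ is upper semicontinuous
\cite[Th\'eor\`eme~13.1.3]{EGA}. Restricting this function to the section
$s\mapsto(0,0,s)$ of our family, we see that $\{s\mid \dim X_s\ge\dim V_g\}$ is
closed in $\A^1$. It contains every $s\neq 0$, so it contains $0$.
\end{proof}

\begin{thm}
\label{bound}
If $g\in\SL_n(K)$ is non-scalar, then $\dim V_g\le n^2+1$.
\end{thm}

\begin{proof}
Choose $\alpha\in K^\times$ with $\alpha^k\neq 1$ for $0<k<n$. Then
$t=(\alpha,\ldots,\alpha,\alpha^{1-n})$ has product $1$, and it is generic, since
its product over a non-empty proper subset $J$ is $\alpha^{|J|}$ or
$\alpha^{|J|-n}$. Conjugating $g$ does not change $\dim V_g$, so by
Lemma~\ref{factor} we may assume $g=\ell u$, where $u$ has diagonal $t$.
Propositions \ref{degen} and \ref{limit} give
$\dim V_g\le\dim W_t\le n^2+1$.
\end{proof}

\section{Flatness}

We pass from dimension to flatness as in \cite[\S5]{LL}, by miracle flatness
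\cite[Theorem~23.1]{Matsumura}: a morphism $X\to Y$ of non-singular irreducible
varieties over an algebraically closed field is flat if all its fibers have
dimension at most $\dim X-\dim Y$. (The opposite inequality holds automatically
for every component of a fiber.)

\begin{thm}
\label{main}
For every field $K$ and every $n\ge 1$, the morphisms $\xi_{\SL_n}$ and
$\xi_{\GL_n}$ are flat over the complement of the center of $\SL_n$.
\end{thm}

\begin{proof}
Flatness can be checked after extending the ground field, so we may assume that
$K$ is algebraically closed. Let $g\in\SL_n(K)$ be non-scalar. The fiber
$\xi_{\GL_n}^{-1}(g)$ is open in $V_g$, so by Theorem~\ref{bound} its dimension
is at most $n^2+1=\dim\GL_n^2-\dim\SL_n$. The morphism
$$\GL_1^2\times\xi_{\SL_n}^{-1}(g)\to V_g,\qquad
(\lambda,\mu,x,y)\mapsto(\lambda x,\mu y)$$
has finite fibers, since the image of a point determines $\lambda^n$ and $\mu^n$.
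Thus $\xi_{\SL_n}^{-1}(g)$ has dimension at most
$n^2-1=\dim\SL_n^2-\dim\SL_n$. Miracle flatness now applies to both morphisms
over the open set of non-scalar elements.
\end{proof}

The counting estimate from which Larsen and Lu deduce flatness
\cite[Theorem~4.3]{LL} also follows, with an explicit constant.

\begin{cor}
If $g\in\SL_n(\F_q)$ is non-scalar, then $xyx^{-1}y^{-1}=g$ has at most
$2^{n^2}q^{n^2+1}$ solutions in $\GL_n(\F_q)^2$.
\end{cor}

\begin{proof}
An affine variety of dimension $d$ cut out by $m$ quadratic equations over $\F_q$
has at most $2^mq^d$ points over $\F_q$, by the B\'ezout inequality and
\cite[Lemma~2.1]{CM}. Apply this to $V_g$, using Theorem~\ref{bound}.
\end{proof}

\section{Central elements of order $n$}

The same argument covers the central fibers which are computed by hand in
\cite[\S6]{LL}.

\begin{prop}
If $K$ is algebraically closed and $\zeta\in K^\times$ has order $n$, then
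$\dim V_{\zeta I}\le n^2+1$.
\end{prop}

\begin{proof}
The tuple $(\zeta,\ldots,\zeta)$ is generic, so Propositions \ref{degen} and
\ref{limit} apply with $\ell=I$ and $u=\zeta I$.
\end{proof}

\begin{cor}
For $n$ prime and $K$ any field, $\xi_{\SL_n}$ and $\xi_{\GL_n}$ are flat over
$\SL_n\setminus\{I\}$.
\end{cor}

\begin{proof}
Over an algebraic closure of $K$, every central element other than $I$ has order
$n$. Hence $\dim V_g\le n^2+1$ for all $g\neq I$, and the proof of
Theorem~\ref{main} applies over this larger open set.
\end{proof}

\end{document}
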